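\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{pbm}{Problem}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title[Complete intersections times spheres]{Positive Ricci curvature on products of complete intersections with a six-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complete intersection of complex dimension at least $2$ in a complex projective space.

We prove that $X\times\sphere^k$ has a metric of positive Ricci curvature for every $k\geq 6$, whatever the dimension, codimension and multidegree of $X$. The same bound holds when $X$ is any finite product of such complete intersections and of closed simply connected smooth $4$-manifolds. For example, $K3^N\times\sphere^6$ has positive Ricci curvature for all $N$. The proof uses quaternionic blow-ups to embed $X$, with trivial normal bundle of rank $4$, in a manifold of positive weighted Ricci curvature. The complement of $X$ is then drilled away.
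\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A basic question on Ricci curvature is whether a closed simply connected manifold with positive scalar curvature also has a metric with $\Ric>0$. The products
\[
X\times\sphere^k,\qquad X\textrm{ closed and simply connected},\quad k\geq2,
\]
are a natural test. They have positive scalar curvature. They also bound $X\times D^{k+1}$, so cobordism invariants, such as the Witten genus in Stolz's conjecture \cite{stolz}, say nothing about them.

When $X$ itself has positive Ricci curvature, the product metric works. By Yau's theorem \cite{yau} this covers the Fano complete intersections. For a Calabi--Yau complete intersection the same theorem gives only $\Ric\geq0$ on the product, and for all other complete intersections the K\"ahler--Einstein metric has negative Ricci curvature. Many of these manifolds are spin with nonzero $\hat A$-genus, and so do not even have positive scalar curvature.

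When $X$ has positive Bakry--\'Emery Ricci curvature, a warped product gives $\Ric>0$ on $X\times\sphere^k$ for all $k$ above a bound depending on the metric and the weight, see Lott \cite{lott}. Reiser--Tripaldi \cite{rt} proved surgery theorems for this condition, and Li \cite{li} recently established it on all homotopy spheres. There are also the surgery theorems for positive Ricci curvature of Sha--Yang \cite{shayang}, Wraith \cite{wraith} and Reiser \cite{reiser}, which require the metric to have a special form near the surgery sphere.

One would like the dimension of the sphere not to depend on $X$.

\begin{pbm}\label{pbm}
Is there an integer $k$ such that $X\times\sphere^k$ admits a metric of positive Ricci curvature for every closed simply connected manifold $X$?
\end{pbm}

We do not solve Problem \ref{pbm} for arbitrary $X$. We solve it for all simply connected complete intersections, and for a larger class which is closed under products.

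\begin{thm}\label{main}
Let $X$ be a finite product of manifolds, each of which is
\begin{enumerate}[(a).]
\item a smooth complete intersection of complex dimension at least $2$ in a complex projective space, or
\item a closed simply connected smooth $4$-manifold, or
\item a closed simply connected manifold of positive Ricci curvature.
\end{enumerate}
Then $X\times\sphere^k$ admits a metric of positive Ricci curvature for every $k\geq6$.
\end{thm}

\begin{rmk}
We know of no published result that gives positive Ricci curvature on $X\times\sphere^k$ for all complete intersections $X$ as in (a), even with $k$ depending on $X$. We do not know whether $6$ can be lowered. It cannot be lowered below $2$, by the Bonnet--Myers theorem.
\end{rmk}

\begin{rmk}
A single sphere serves any number of factors. For instance, $K3^N$ is Ricci-flat and has $\hat A$-genus $2^N$, and $K3^N\times\sphere^6$ has positive Ricci curvature for every $N$.
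\end{rmk}

Theorem \ref{main} follows from a statement about iterated embeddings of codimension $4$, in which the number of iterations is unrestricted.

\begin{thm}\label{chain}
Let $n\geq4$ and $s\geq1$, and let $X_0,\dots,X_s$ be closed oriented $n$-manifolds. For $1\leq i\leq s$, let $X_i$ be embedded, with normal bundle $\nu_i$, in the total space of an oriented vector bundle $E_i\to X_{i-1}$ of rank $4$. Assume that
\begin{enumerate}[(a).]
\item $X_0$ is simply connected and admits a metric of positive Ricci curvature,
\item $w_2(\nu_i)=w_2(E_{i+1})$ for $1\leq i<s$, and $w_2(\nu_s)=0$,
\item $X_s$ is simply connected, and the composite $X_s\to X_0$ of the bundle projections is onto on $\pi_2$.
\end{enumerate}
Then $X_s\times\sphere^k$ admits a metric of positive Ricci curvature for every $k\geq6$.
\end{thm}

The closest earlier constructions belong to the theory of Ricci limit spaces. In the presence of a small warped $\sphere^2$ factor, Hupp--Naber--Wang \cite{hnw} blow up points of a $4$-manifold, and Zhou \cite{zhou} removes balls from a manifold of dimension at least $3$, in both cases keeping a lower Ricci bound. We need operations of these two kinds along submanifolds, including submanifolds that meet the boundary. We obtain both from one lemma. Its proof combines Hardy's inequality with slowly varying cones, as used by Colding--Naber \cite{cn}, and with the conformal change of weighted metrics studied in \cite{sturm,hs,cmt}.

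Theorem \ref{chain} also applies to other varieties of general type.

\begin{coro}\label{fano}
Let $X_0$ be a Fano manifold of complex dimension at least $3$, and let $L_1,\dots,L_s$ be ample line bundles on $X_0$. Let $X_i\to X_{i-1}$ be the cyclic cover of degree $d_i$ branched along a smooth divisor in the linear system of the pull-back of $L_i^{d_i}$. Then $X_s\times\sphere^k$ admits a metric of positive Ricci curvature for every $k\geq6$.
\end{coro}

Section \ref{outline} describes the argument without estimates. Section \ref{prelim} contains two lemmas on weighted manifolds, and Section \ref{models} provides the local models. In Section \ref{ambient} we insert the models along submanifolds and build a manifold containing $X_s\times D^4$. The results above are deduced in Section \ref{proofs}.

\section{Outline of the construction}\label{outline}

Let us begin with the topology. Up to diffeomorphism, a complete intersection is reached from a projective space by a sequence of cyclic branched covers. A cyclic cover of degree $d$ of a manifold $X'$ is a submanifold of a complex line bundle $L\to X'$, and its normal bundle is $L^d$. So if $X'$ lies in a manifold $Y$, and its normal bundle contains $L$, then the cover lies in the same $Y$.

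To repeat this, we must change the normal bundle without raising the dimension of $Y$. Blowing up $Y$ along a submanifold of $X'$ does that. A complex blow-up would enlarge $\pi_2(Y)$, and our later operations cannot remove the new classes. A quaternionic blow-up leaves $\pi_2(Y)$ unchanged, which is why we work in codimension $4$.

The steps are the following.
\begin{enumerate}[(I).]
\item Start with an $\sphere^4$-bundle over $X_0$. It has positive Ricci curvature and contains $X_1$.
\item Given $X_i$ in the current manifold, make two quaternionic blow-ups so that its normal bundle becomes $E_{i+1}$. A tubular neighborhood of $X_i$ then contains $X_{i+1}$.
\item At the last stage make the normal bundle trivial. This gives a closed manifold $Y\supset X_s\times D^4$ of positive weighted Ricci curvature.
\item The manifold $Y$ is built from $X_s\times D^4$ by handles of index at least $3$. Remove them in reverse order by drilling along their cocores, keeping the weighted Ricci curvature positive and the boundary convex.
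\item Replace the weight by a small sphere $\sphere^l$, $l\geq2$, which shrinks to a point over the boundary. The result is $\partial(X_s\times D^4\times D^{l+1})=X_s\times\sphere^{l+4}$.
\end{enumerate}
Each blow-up and each drilling increases the dimension parameter of the weight by an arbitrarily small amount. Hence $l=2$ suffices, however many steps are taken.

\section{Preliminary}\label{prelim}

\subsection{Weighted manifolds}
Let $(W,g)$ be a Riemannian manifold, $f\in C^\infty(W)$ and $q>0$. Put
\[
\Ric^q_{g,f}=\Ric_g+\nabla^2f-\frac1q\,df^2,\qquad \Delta_fu=\Delta u-\langle df,du\rangle,
\]
where products of $1$-forms are symmetric products. The tensor $\Ric^q_{g,f}$ is nondecreasing in $q$. The second fundamental form $\II$ of $\partial W$ is taken with the sign that makes it positive for a Euclidean ball.

We call a compact connected manifold $W$ \emph{admissible} if for every $q>0$ there is a pair $(g,f)$ with $\Ric^q_{g,f}>0$ and $\II>0$. The boundary may be empty. In particular, closed manifolds of positive Ricci curvature are admissible.

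The first lemma removes negative curvature that is small as a quadratic form. The transformation in its proof is known as a time change, see \cite{sturm,hs,cmt}.

\begin{lmm}\label{conformal}
For $d\geq3$ and $0<q<q'$ there is a constant $\gamma=\gamma(d,q,q')>0$ with the following property. Let $W^d$ be compact and connected, with $\Ric^q_{g,f}\geq\rho g$ and $\II\geq\sigma g$ for smooth functions $\rho$ and $\sigma$. Suppose that for some $c>0$ and all $\varphi\in C^\infty(W)$,
\begin{equation}\label{form}
\int_W\left(\gamma|d\varphi|^2+\rho\varphi^2\right)e^{-f}+\int_{\partial W}\sigma\varphi^2e^{-f}\geq c\int_W\left(|d\varphi|^2+\varphi^2\right)e^{-f}.
\end{equation}
Then there is a pair $(\tilde g,\tilde f)$ on $W$ with $\Ric^{q'}_{\tilde g,\tilde f}>0$ and strictly convex boundary.
\end{lmm}

\begin{proof}
For $w\in C^\infty(W)$ let $\tilde g=e^{2w}g$ and $\tilde f=f+(d-2)w$. We have
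\begin{align*}
\Ric_{\tilde g}&=\Ric_g-(d-2)(\nabla^2w-dw^2)-\left(\Delta w+(d-2)|dw|^2\right)g,\\
\tilde\nabla^2\tilde f&=\nabla^2\tilde f-2\,dw\,d\tilde f+\langle dw,d\tilde f\rangle g.
\end{align*}
Adding these gives
\[
\Ric^{q'}_{\tilde g,\tilde f}=\Ric^q_{g,f}-(\Delta_fw)g+\left[\frac{df^2}{q}-\frac{(df+(d-2)dw)^2}{q'}-2\,df\,dw-(d-2)dw^2\right].
\]
The coefficient of $df^2$ in the bracket is positive. Completing the square, we find $\gamma(d,q,q')>0$ such that the bracket is at least $-\gamma^{-1}|dw|^2g$. For $w=\gamma\log u$ it follows that
\[
\Ric^{q'}_{\tilde g,\tilde f}\geq\frac{-\gamma\Delta_fu+\rho u}{u}\,g,\qquad
\widetilde{\II}\geq e^w\,\frac{\gamma\partial_{\mathbf n}u+\sigma u}{u}\,g,
\]
where $\mathbf n$ is the outward unit normal.

By the trace inequality, the left side of \eqref{form} stays positive definite when $\sigma$ is replaced by $\sigma-\eta$, for a small $\eta>0$. Let $u$ be the first eigenfunction of this form. It is smooth and positive up to the boundary, and it satisfies $-\gamma\Delta_fu+\rho u=\mu u$ with $\mu>0$, and $\gamma\partial_{\mathbf n}u+\sigma u=\eta u$. Both lower bounds above are then positive.
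\end{proof}

\subsection{Closing up the boundary}
The second lemma exchanges the weight for a sphere.

\begin{lmm}\label{closing}
Let $W$ be admissible, with nonempty boundary. Then $\partial(W\times D^{l+1})$ admits a metric of positive Ricci curvature for every $l\geq2$.
\end{lmm}

\begin{proof}
Choose $(g,f)$ with $\Ric^1_{g,f}>0$ and $\II>0$. The distance $t$ to $\partial W$ is smooth and concave on a collar. Let $\psi$ be a concave nondecreasing function of $t$ which equals $t$ near $\partial W$ and is constant outside a smaller collar. Then $\nabla^2\psi\leq0$ on $W$. Put $\Phi=e^{-2f/l}\psi$ and $V=\sqrt\Phi$. For $h=-l\log V=f-\frac l2\log\psi$ we have $\frac1ldh^2\leq\frac2ldf^2+\frac l2(d\log\psi)^2$. Hence, in the interior of $W$,
\begin{equation}\label{warp}
\Ric_g-l\,\frac{\nabla^2V}{V}=\Ric^l_{g,h}\geq\Ric^{l/2}_{g,f}-\frac l2\,\frac{\nabla^2\psi}{\psi}>0.
\end{equation}
For $0<\delta\leq1$ consider
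\[
\Sigma_\delta=\left\{(x,y)\in W\times\R^{l+1}:\ \delta^{-2}|y|^2-\Phi(x)=0\right\},
\]
with the induced metric. Since $d\Phi\neq0$ along $\partial W$, this is a smooth closed hypersurface, diffeomorphic to $\partial(W\times D^{l+1})$.

We first work near $\partial W$. There $-\nabla^2\Phi$ is positive definite on $\ker d\Phi$, by strict convexity, and $dV^2=d\Phi^2/(4\Phi)$. So there are $c,\epsilon>0$ with
\[
4\,dV^2-2\nabla^2\Phi\geq c\,(g+dV^2)\qquad\textrm{on }\{0<\Phi\leq\epsilon\}.
\]
Write $Q=4\Phi+\delta^2|d\Phi|^2$, and let $A$ be the second fundamental form of $\Sigma_\delta$. The $l$ directions tangent to the spheres $\{x\}\times\{|y|=\delta V(x)\}$ are principal, with principal curvature $\kappa=2/(\delta\sqrt Q)$. Their orthogonal complement consists of the vectors $e=(v,\delta\,dV(v)\,y/|y|)$, and
\[
\kappa A(e,e)=\frac{(4\,dV^2-2\nabla^2\Phi)(v,v)}{Q}\geq\frac cQ\,|e|^2 .
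\]
Thus all principal curvatures $\kappa_i$ are positive. Since $l\geq2$, we get $\kappa_i\sum_{j\neq i}\kappa_j\geq\kappa_i\kappa\geq\min\{c,4\}/Q$. The Gauss equation gives $\Ric\geq\min\{c,4\}/Q-C$, where $C$ depends only on $g$. After decreasing $\epsilon$, we have $\Ric\geq1$ over $\{0<\Phi\leq\epsilon\}$ for all small $\delta$. By continuity this also holds over $\partial W$.

Over $\{\Phi\geq\epsilon\}$ the metric is the warped product $g_\delta+\delta^2V^2g_{\sphere^l}$, where $g_\delta=g+\delta^2dV^2\to g$ smoothly as $\delta\to0$. Its Ricci tensor has no mixed terms. The horizontal part tends to \eqref{warp}. On unit vertical vectors it equals
\[
(l-1)\frac{1-\delta^2|dV|^2_{g_\delta}}{\delta^2V^2}-\frac{\Delta_{g_\delta}V}{V},
\]
which tends uniformly to $+\infty$. So $\Sigma_\delta$ has positive Ricci curvature for small $\delta$.
\end{proof}

\section{Construction of the local models}\label{models}

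Let $m\geq3$ and let $G\subset O(m)$ be a compact subgroup. Let $F$ be a connected $m$-dimensional $G$-manifold with compact, possibly empty, boundary. Suppose that the complement of a compact subset of $F$ is identified equivariantly with $\{x\in\R^m:|x|>R_0\}$. We call this complement the end, and extend $|x|$ to a smooth positive invariant function $r$ on $F$.

We call $F$ a \emph{$G$-model} if for every $q>0$ there is an invariant pair $(g_F,f_F)$ such that:
\begin{enumerate}[(M1)]
\item $\Ric^q_{g_F,f_F}\geq0$, and $g_F$ is a product metric near $\partial F$,
\item $f_F$ has compact support, and there is a cone metric $g_C=dr^2+r^2h$ on the end with $|\nabla^j(g_F-g_C)|_{g_C}=o(r^{-j})$ as $r\to\infty$, for $j=0,1,2$,
\item $h$ is joined to the unit round metric of $\sphere^{m-1}$ by a smooth path of $G$-invariant metrics with $\Ric\geq m-2$.
\end{enumerate}

The first model is a hole. It is a variant of the doubly warped model of Zhou \cite[Lemma 4.1]{zhou}. Here $q$ is arbitrarily small, and the weight is constant at infinity.

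\begin{lmm}\label{hole}
For $m\geq3$, the manifold $[1,\infty)\times\sphere^{m-1}$ is an $O(m)$-model.
\end{lmm}

\begin{proof}
For $g_F=dt^2+\eta^2\phi(t)^2g_{\sphere^{m-1}}$ and $f_F=f(t)$, the radial and spherical eigenvalues of $\Ric^q_{g_F,f_F}$ are
\[
-(m-1)\frac{\phi''}{\phi}+f''-\frac{(f')^2}{q}\qquad\textrm{and}\qquad
-\frac{\phi''}{\phi}+(m-2)\frac{\eta^{-2}-(\phi')^2}{\phi^2}+\frac{f'\phi'}{\phi}.
\]
Fix a smooth function $\beta$ on $[1,2]$ which is constant near $1$ and equals $\log t$ near $2$. For $0<a<1$, define on $[1,2]$
\[
\phi=e^{a\beta},\qquad f=(m-1)\,a\,(\beta-\log t).
\]
The terms containing $\beta''$ cancel in the radial eigenvalue, which is therefore $(m-1)at^{-2}+O(a^2)$. Fix $a$, depending on $m$ and $q$, so that this is positive.

Near $t=2$ we have $\phi=t^a$ and $f=0$. Extend $f$ by zero. Extend $\phi$ to $[2,\infty)$ as a concave function which is affine, with positive slope, on $[3,\infty)$. The radial eigenvalue is then nonnegative everywhere.

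Finally take $\eta$ so small that the spherical eigenvalue is positive on $[1,3]$ and $\eta\phi'(3)<1$. On $[3,\infty)$, after a shift of $t$, the metric is the cone over the round sphere of radius $\eta\phi'(3)$. This gives (M1) and (M2). The round spheres with radii in $[\eta\phi'(3),1]$ give (M3).
\end{proof}

The second model is the quaternionic blow-up of the origin,
\[
\widehat{\HH^2}=\left\{(x,\ell)\in\HH^2\times\mathbb{HP}^1:\ x\in\ell\right\},
\]
where $\mathbb{HP}^1$ is the space of right quaternionic lines. The group $Sp(2)Sp(1)\subset SO(8)$ acts on it, with $Sp(2)$ acting on the left and $Sp(1)$ on the right.

\begin{lmm}\label{blowupmodel}
The manifold $\widehat{\HH^2}$ is an $Sp(2)Sp(1)$-model.
\end{lmm}

\begin{proof}
Write the unit round metric of $\sphere^7$ as $g_{\rm hor}+g_{\rm ver}$, according to the Hopf fibration $\sphere^7\to\mathbb{HP}^1$. The Bryant--Salamon metric \cite{bs,gpp}
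\[
g_F=\frac{dr^2}{1-r^{-10/3}}+\frac95\,r^2\left(g_{\rm hor}+\frac{1-r^{-10/3}}5\,g_{\rm ver}\right),\qquad r>1,
\]
extends to a smooth, complete, invariant, Ricci-flat metric on $\widehat{\HH^2}$. With $f_F=0$ we get (M1) and (M2), where $h=\frac95\left(g_{\rm hor}+\frac15g_{\rm ver}\right)$.

The metric $g_{\rm hor}+\tau g_{\rm ver}$ has vertical Ricci eigenvalue $4\tau+2/\tau$ and horizontal Ricci eigenvalue $12-6\tau$, see \cite[Section 9.G]{besse}. The second minus the first is $2(1-\tau)(5\tau-1)/\tau$, which is nonnegative on $[\frac15,1]$. So the metrics
\[
\frac{4\tau+2/\tau}{6}\,(g_{\rm hor}+\tau g_{\rm ver}),\qquad \frac15\leq\tau\leq1,
\]
have $\Ric\geq6$. They join $h$ to the unit round metric, which is (M3).
\end{proof}

The end of a model can be made Euclidean at the cost of a small error.

\begin{lmm}\label{flatten}
Let $(g_F,f_F)$ satisfy (M1)--(M3). There is a constant $\Lambda$ such that, for every $\epsilon>0$, there are $R>R_0$ and an invariant metric $g_\epsilon$ on $F$ satisfying:
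\begin{enumerate}[(i).]
\item $g_\epsilon=g_F$ near $\partial F$, while $g_\epsilon$ is Euclidean and $f_F=0$ on $\{r\geq R\}$,
\item $\Lambda^{-1}g_F\leq g_\epsilon\leq\Lambda g_F$,
\item $\Ric^q_{g_\epsilon,f_F}\geq-\epsilon r^{-2}g_\epsilon$.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $h_\tau$, $0\leq\tau\leq1$, be the path in (M3), starting at $h$ and made constant near both ends. Let $L$ be large, so that in particular $f_F=0$ on $\{r\geq L\}$. Keep $g_F$ on $\{r\leq L\}$. Pass from $g_F$ to $g_C$ on $\{L\leq r\leq2L\}$, using a fixed cut-off function of $r/L$. On $\{2L\leq r\leq2Le^L\}$ take
\[
dr^2+r^2h_{\tau(r)},\qquad\tau(r)=L^{-1}\log(r/2L),
\]
and take the Euclidean metric beyond $R=2Le^L$.

Property (i) is clear. Property (ii) holds with $\Lambda$ independent of $L$, because the path is compact. On each annulus $\{b\leq r\leq2b\}$ with $b\geq L$, the metric divided by $b^2$ is $C^2$-close to an annulus in the cone over some $h_\tau$. The error tends to zero as $L\to\infty$, uniformly in $b$. These cones have nonnegative Ricci curvature, so (iii) holds for large $L$.
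\end{proof}

\section{Construction of the ambient manifold}\label{ambient}

\subsection{Insertion lemma}
Let $Z\subset W$ be a compact neat submanifold of codimension $m$. Thus $\partial Z=Z\cap\partial W$, and $Z$ is transverse to $\partial W$. Suppose that its normal bundle is written as $P\times_G\R^m$, for a principal $G$-bundle $P\to Z$, and let $F$ be a $G$-model. We write $W_F$ for the manifold obtained by replacing a normal disc bundle of $Z$ with $P\times_G\{r\leq R\}$, for large $R$. If $Z$ and $F$ both have boundary, we round the resulting corner.

\begin{lmm}\label{insertion}
If $W$ is admissible, then so is $W_F$.
\end{lmm}

\begin{proof}
Fix $q'>0$, put $q=q'/2$, and let $\gamma$ be the constant of Lemma \ref{conformal}. Choose $(g,f)$ on $W$ with $\II>0$ and $\Ric^q_{g,f}\geq\lambda g$, where $\lambda>0$. Choose $(g_F,f_F)$ for this $q$. We shall glue in the model, estimate the error, and verify \eqref{form}. The parameters $\epsilon$ and $\delta$ below are chosen in this order, and constants $C$ depend on neither.

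\smallskip
{\em Part 1.}
After an isotopy, $Z$ meets $\partial W$ orthogonally. After applying a positive self-adjoint bundle automorphism, we may identify $P\times_G\R^m$ isometrically with $TZ^\perp$. Choose a tubular neighborhood which induces this identification and takes the fibers over $\partial Z$ into $\partial W$. Denote its projection by $\pi$.

Fix a connection on $P$. Together with $g|_Z$, it turns each invariant metric on a fiber into a metric on the associated bundle, which we call the connection metric. Let $g_0$ be the connection metric with Euclidean fibers. The tensor $g-g_0$ and the function $f-f\circ\pi$ vanish along $Z$. Fix $r_0>0$ such that $\frac12g_0\leq g\leq2g_0$ on $\{|x|\leq r_0\}$.

Let $g_\epsilon$ and $R$ be given by Lemma \ref{flatten}, and let $8R\delta<r_0$. Form $W_F$ by attaching the end of $F$ through $x\mapsto\delta x$. Then $\varrho=\delta r$ extends the function $|x|$ over the inserted part. If there is a corner, round it as follows. Let $t_1$ be the distance to $\partial Z$ in $Z$, and $t_2$ the distance to $\partial F$ in $(F,g_F)$. Fix a smooth convex domain $\Omega$ which agrees with the quadrant $[0,\infty)^2$ except very close to the vertex, and keep the points with $(t_1/\delta,t_2)\in\Omega$. We take the rounding so small that it lies where $g_F$ is a product.

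Let $g_1$ be the connection metric with fiber $(F,\delta^2g_\epsilon)$. Let $\theta=\theta(r)$ be a cut-off function which vanishes for $r\leq R$ and equals $1$ for $r\geq2R$. Define
\[
g'=g_1+\theta\,(g-g_0),\qquad f'=f_F+f\circ\pi+\theta\,(f-f\circ\pi).
\]
This pair equals $(g,f)$ where $r\geq2R$, so it extends to all of $W_F$.

\smallskip
{\em Part 2.}
Keep $\epsilon$ fixed, and let $\delta\to0$. Consider $\delta^{-2}g'$ near a point with $r\leq2R$, in a local trivialization of $P$, with the coordinates on $Z$ stretched by $\delta^{-1}$. The base metric becomes flat, and the connection form tends to zero. So do the terms containing $g-g_0$ and $f-f\circ\pi$, while $f\circ\pi$ becomes constant.

Hence $(\delta^{-2}g',f')$ converges in $C^2$ to the product of $(F,g_\epsilon,f_F)$ with a Euclidean space or half-space, up to a constant in the weight. The convergence is uniform because $Z$ is compact. The boundary of the limit has $\II\geq0$, since its faces are totally geodesic and $\Omega$ is convex. For small $\delta$ we therefore have
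\[
\Ric^q_{g',f'}\geq-2\epsilon\varrho^{-2}g',\qquad\II\geq-\epsilon\varrho^{-1}g'\qquad\textrm{on }\{r\leq2R\}.
\]
We may also assume that $\epsilon\varrho^{-2}\geq\lambda$ on this set.

Let $\chi=\chi(\varrho)$ be a cut-off function which equals $1$ for $\varrho\leq r_0/4$ and vanishes for $\varrho\geq r_0/2$. On all of $W_F$ we obtain $\Ric^q_{g',f'}\geq\rho g'$ and $\II\geq\sigma g'$, where
\begin{equation}\label{errors}
\rho=\lambda-3\epsilon\chi\varrho^{-2},\qquad\sigma=-\epsilon\chi\varrho^{-1}.
\end{equation}

\smallskip
{\em Part 3.}
Let $\varphi$ be a compactly supported smooth function on $F$, not necessarily zero on $\partial F$. Along each ray of the end, integration by parts gives
\[
(m-2)\int_{R_0}^\infty\varphi^2r^{m-3}\,dr\leq-2\int_{R_0}^\infty\varphi\,\partial_r\varphi\;r^{m-2}\,dr.
\]
As $m\geq3$, the Cauchy--Schwarz inequality bounds the integral of $r^{-2}\varphi^2$ over the end by the Dirichlet energy. The rest of $F$ is controlled by the Poincar\'e inequality on a compact connected domain that overlaps the end. This gives Hardy's inequality on $(F,g_F)$:
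\[
\int_Fr^{-2}\varphi^2\leq C\int_F|d\varphi|^2 .
\]
It is unchanged when $(g_F,r)$ is replaced by $(\delta^2g_F,\varrho)$.

By Lemma \ref{flatten}(ii), on $\{\varrho\leq r_0\}$ the metric $g'$ is equivalent to the connection metric with fiber $(F,\delta^2g_F)$, with constants independent of $\epsilon$ and $\delta$. The function $f'$ is uniformly bounded too. Rounding the corner changes the manifold only by a uniformly bi-Lipschitz map. We multiply $\varphi\in C^\infty(W_F)$ by a fixed cut-off function of $\varrho$, apply Hardy's inequality on each fiber, and integrate over $Z$. The result is
\[
\int_{\{\varrho\leq3r_0/4\}}\varrho^{-2}\varphi^2e^{-f'}\leq C\|\varphi\|^2,\qquad\textrm{where }\|\varphi\|^2=\int_{W_F}\left(|d\varphi|^2+\varphi^2\right)e^{-f'}.
\]
The part of $\partial W_F$ in $\{\varrho\leq r_0/2\}$ can be covered, with bounded overlap, by subsets of $\{\varrho\leq3r_0/4\}$ that are uniformly bi-Lipschitz to Euclidean half-balls of radius comparable to $\varrho$. Summing the trace inequalities on these sets gives
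\[
\int_{\partial W_F}\chi\varrho^{-1}\varphi^2e^{-f'}\leq C\int_{\{\varrho\leq3r_0/4\}}\left(|d\varphi|^2+\varrho^{-2}\varphi^2\right)e^{-f'}\leq C\|\varphi\|^2.
\]

With the functions \eqref{errors}, the left side of \eqref{form} is thus at least $(\min\{\gamma,\lambda\}-C\epsilon)\|\varphi\|^2$. Choose $\epsilon$ so that the coefficient is positive, and then $\delta$ as in Part 2. Lemma \ref{conformal} gives a pair on $W_F$ with $\Ric^{q'}>0$ and strictly convex boundary. Since $q'$ was arbitrary, $W_F$ is admissible.
\end{proof}

When $F=\widehat{\HH^2}$ and $Z$ is closed, we call $W_F$ the \emph{quaternionic blow-up} of $W$ along $Z$. Lemmas \ref{hole}, \ref{blowupmodel} and \ref{insertion} yield:

\begin{coro}\label{operations}
Admissibility is preserved by the following operations:
\begin{enumerate}[(i).]
\item removing an open tubular neighborhood of a compact neat submanifold of codimension at least $3$,
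\item quaternionic blow-up along a closed submanifold of codimension $8$ whose normal bundle has structure group $Sp(2)Sp(1)$.
\end{enumerate}
\end{coro}

\subsection{Changing the normal bundle}
In codimension $4$, blow-ups can change an oriented normal bundle into any other one with the same $w_2$.

\begin{lmm}\label{twist}
Let $Y^{n+4}$ be closed, simply connected and admissible. Let $X^n\subset Y$ be a closed submanifold with oriented normal bundle $\nu$. Let $E\to X$ be an oriented bundle of rank $4$ with $w_2(E)=w_2(\nu)$. Then there are a closed, simply connected, admissible manifold $Y'$, a map $b:Y'\to Y$ and an embedding $\iota:X\to Y'$ such that:
\begin{enumerate}[(i).]
\item $b$ is an isomorphism on $\pi_2$, and $b\circ\iota$ is the inclusion of $X$,
\item the normal bundle of $\iota$ is isomorphic to $E$.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $\Gamma=Sp(1)^4/\{\pm(1,1,1,1)\}$. For $i\neq j$, let $\HH_{ij}$ be the real representation of $\Gamma$ on $\HH$ in which $(u_1,\dots,u_4)$ acts by $x\mapsto u_ixu_j^{-1}$. The homomorphism
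\[
\Gamma\to SO(\HH_{12})\times SO(\HH_{34})
\]
is a double cover, and it restricts to the spin cover over each factor. So the obstruction to lifting the structure group of the pair $(\nu,E)$ to $\Gamma$ is $w_2(\nu)+w_2(E)=0$. We obtain a principal $\Gamma$-bundle over $X$ whose associated bundles $E_{ij}$ satisfy $E_{12}\cong\nu$ and $E_{34}\cong E$. Quaternionic conjugation gives $E_{ij}\cong E_{ji}$ as real bundles.

We claim that, for distinct $i,j,k$, one blow-up changes the normal bundle from $E_{ij}$ to $E_{ik}$. The lemma follows by using the claim twice:
\[
E_{12}\longrightarrow E_{13}\cong E_{31}\longrightarrow E_{34}.
\]

Identify a tubular neighborhood of $X$ with $E_{ij}$. Choose a section $\xi$ of $E_{kj}$ transverse to zero, and let $Z\subset X$ be its zero set. The group $\Gamma$ acts on $\HH_{kj}\oplus\HH_{ij}$ by $\mathrm{diag}(u_k,u_i)$ on the left and by $u_j^{-1}$ on the right, hence through $Sp(2)Sp(1)$. In particular, right quaternionic lines in the fibers of $E_{kj}\oplus E_{ij}$ are well defined. Put
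\[
\widehat E=\left\{(p,y,\ell):\ p\in X,\ y\in(E_{ij})_p,\ \ell\subset(E_{kj}\oplus E_{ij})_p\textrm{ a line containing }(\xi(p),y)\right\}.
\]
The projection $\widehat E\to E_{ij}$ is a diffeomorphism over the complement of $Z$. Let $Y'$ be obtained from $Y$ by replacing $E_{ij}$ with $\widehat E$, and let $b$ be the resulting map.

Near $Z$, the principal bundle is pulled back from $Z$. By transversality, $(p,y)\mapsto(\xi(p),y)$ then identifies a neighborhood of $Z$ in $Y$ with a neighborhood of the zero section of $(E_{kj}\oplus E_{ij})|_Z$. Under this identification $\widehat E$ replaces each fiber $\HH^2$ by $\widehat{\HH^2}$. So $Y'$ is the quaternionic blow-up along $Z$, and it is admissible by Corollary \ref{operations}(ii).

The submanifolds $Z\subset Y$ and $b^{-1}(Z)\subset Y'$ have codimensions $8$ and $4$. Removing them changes neither $\pi_1$ nor $\pi_2$, so $b$ is an isomorphism on both groups.

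Finally, consider the open subset of $\widehat E$ where $\ell\neq0\oplus(E_{ij})_p$. Such a line is the graph $\{(x,zx)\}$ of a unique $z\in(E_{ik})_p$, and the incidence condition reads $y=z\,\xi(p)$. So this open subset is the total space of $E_{ik}$. Its zero section is an embedding $\iota$ with normal bundle $E_{ik}$, and $b\circ\iota$ is the inclusion. This proves the claim.
\end{proof}

\subsection{Induction along the chain}

\begin{prop}\label{embedding}
Under the assumptions of Theorem \ref{chain}, $X_s$ embeds with trivial normal bundle in a closed, simply connected, admissible manifold $Y^{n+4}$, in such a way that $\pi_2(X_s)\to\pi_2(Y)$ is onto.
\end{prop}

\begin{proof}
For $1\leq i\leq s$ we construct:
\begin{enumerate}[1)${}_i$.]
\item a closed, simply connected, admissible manifold $Y_i$ of dimension $n+4$,
\item an embedding $X_i\subset Y_i$ with normal bundle $\nu_i$,
\item a map $p_i:Y_i\to X_0$ which is an isomorphism on $\pi_2$, and whose restriction to $X_i$ is homotopic to the composite of the bundle projections.
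\end{enumerate}

Let $Y_1$ be the unit sphere bundle of $E_1\oplus\R$, and let $p_1$ be its projection. A linear sphere bundle with fiber dimension at least $2$ over a closed manifold of positive Ricci curvature again has positive Ricci curvature \cite{nash}. So $Y_1$ is admissible. It contains $E_1$ as an open subset, and its fiber $\sphere^4$ is $3$-connected. This settles $i=1$.

Given the data for some $i<s$, apply Lemma \ref{twist} to $X_i\subset Y_i$ with $E=E_{i+1}$, as assumption (b) allows. Put $Y_{i+1}=Y'$ and $p_{i+1}=p_i\circ b$. A tubular neighborhood of $X_i$ in $Y_{i+1}$ is a copy of $E_{i+1}$, so it contains $X_{i+1}$ with normal bundle $\nu_{i+1}$. Contracting the fibers of $E_{i+1}$ gives the homotopy required in 3)${}_{i+1}$.

At the end, apply Lemma \ref{twist} to $X_s\subset Y_s$ with $E$ trivial, and call the result $Y$. The map $\pi_2(X_s)\to\pi_2(Y)\cong\pi_2(X_0)$ is onto by assumption (c).
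\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofs}

We start with the general statement.

\begin{proof}[Proof of Theorem \ref{chain}]
Let $Y$ be given by Proposition \ref{embedding}. Let $W_0=X_s\times D^4$ be a closed tubular neighborhood of $X_s$, and let $U$ be the closure of $Y\setminus W_0$. Since $X_s$ has codimension $4$, the manifold $U$ is simply connected. So is $\partial U=X_s\times\sphere^3$. By excision and the surjectivity on $\pi_2$,
\[
H_j(U,\partial U)\cong H_j(Y,X_s)=0\qquad\textrm{for }j\leq2.
\]
Hence the pair $(U,\partial U)$ is $2$-connected.

A compact cobordism of dimension at least $6$ which is $2$-connected relative to its incoming boundary has a handle decomposition with no handles of index $0$, $1$ or $2$, see \cite[Theorem 3]{wall}. We obtain
\[
W_0\subset W_1\subset\dots\subset W_N=Y,
\]
where each $W_{j+1}$ is $W_j$ with one handle attached, of index at least $3$.

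The cocore of that handle is a neat disc in $W_{j+1}$ whose codimension is the index. It is an interior point when the index is $n+4$. Removing a tubular neighborhood of the cocore leaves a manifold diffeomorphic to $W_j$. By Corollary \ref{operations}(i) and downward induction on $j$, the manifold $W_0$ is admissible. Lemma \ref{closing}, with $l=k-4\geq2$, now gives positive Ricci curvature on $\partial(X_s\times D^4\times D^{k-3})=X_s\times\sphere^k$.
\end{proof}

Next we check that cyclic covers satisfy the condition on $w_2$.

\begin{lmm}\label{cyclic}
Let $L_1,\dots,L_s$ be complex line bundles on a closed oriented manifold $X_0$, and use the same letters for their pull-backs. For $1\leq i\leq s$, let $\xi_i$ be a section of $L_i^{d_i}$ over $X_{i-1}$ which is transverse to zero, and put
\[
X_i=\left\{v\in L_i\to X_{i-1}:\ v^{d_i}=\xi_i\right\}.
\]
Then there are bundles $E_i$ and embeddings $X_i\subset E_i$ which satisfy Theorem \ref{chain}(b), and for which the projections $X_i\to X_{i-1}$ are the covering maps.
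\end{lmm}

\begin{proof}
The manifold $X_i$ is the transverse zero set of a section of $L_i^{d_i}$ over the total space of $L_i$. Define line bundles on $X_0$ by
\[
K_s=L_s^{-d_s},\qquad K_i=L_i^{-d_i}\otimes L_{i+1}\otimes K_{i+1}\quad(i<s).
\]
Let $E_i=L_i\oplus K_i$, and embed $X_i$ in the first summand. Then $\nu_i=L_i^{d_i}\oplus K_i$. So $c_1(\nu_i)=c_1(E_{i+1})$ for $i<s$, and $c_1(\nu_s)=0$. Reducing modulo $2$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If all factors are of type (c), the product metric works. So we may assume that $\dim X\geq4$. We first describe the factors of types (a) and (b).

Let $V\subset\CP^{m+e}$ be a smooth complete intersection of dimension $m\geq2$ and multidegree $(d_1,\dots,d_e)$. The smooth complete intersections of this multidegree form a connected family, so they are all diffeomorphic. We may therefore take the equations to be
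\[
z_{m+i}^{d_i}=P_i(z_0,\dots,z_m),\qquad1\leq i\leq e,
\]
with general forms $P_i$ of degree $d_i$. Let $V_i\subset\CP^{m+i}$ be defined by the first $i$ equations. The coordinates $z_0,\dots,z_m$ have no common zero on $V_{i-1}$, so by Bertini's theorem $P_i$ is transverse to zero there. Thus $V_i$ is smooth, and $V_i\to V_{i-1}$ is a cyclic cover as in Lemma \ref{cyclic}, with $L_i=\mathcal O(1)$. By the Lefschetz hyperplane theorem, $V$ is simply connected and the hyperplane class takes the value $1$ on some element of $\pi_2(V)$. Hence $V\to V_0=\CP^m$ is onto on $\pi_2$.

Let $M$ be a closed simply connected $4$-manifold. If $M$ is spin, let $B=\sphere^4$ and let $u:M\to B$ be constant. Otherwise, take an integral lift of $w_2(M)$. Its divisibility is odd, so after dividing we get a primitive lift. This class is induced by a map $u:M\to B=\CP^2$. In both cases $u$ is onto on $\pi_2$ and $u^*w_2(B)=w_2(M)$. By Whitney's theorem \cite{whitney}, every map from a closed connected $4$-manifold to a simply connected $8$-manifold is homotopic to an embedding. So $(u,0)$ is homotopic to an embedding $M\subset B\times\R^4$. Its normal bundle has $w_2=0$.

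Now let $X_0$ be obtained from $X$ by replacing each factor $V$ with $\CP^m$ and each factor $M$ with $B$. This manifold is simply connected and has positive Ricci curvature. First restore the factors $V$, one cyclic cover at a time. All the line bundles involved come from $X_0$, so Lemma \ref{cyclic} applies to this whole sequence of covers at once. Its last normal bundle has $w_2=0$.

Then restore the factors $M$ one at a time, using the product of the embedding $M\subset B\times\R^4$ with the other factors. In each of these steps $E_i$ is trivial and $w_2(\nu_i)=0$. The resulting chain ends at $X$ and satisfies (a) and (b) of Theorem \ref{chain}. The map $X\to X_0$ is homotopic to a product of maps that are onto on $\pi_2$, so (c) holds as well. Theorem \ref{chain} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fano}]
A Fano manifold is simply connected, and it has positive Ricci curvature by \cite{yau}. In view of Lemma \ref{cyclic}, only condition (c) of Theorem \ref{chain} needs checking.

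The ramification divisor $D\subset X_i$ maps isomorphically onto the branch divisor in $X_{i-1}$. Both divisors are ample, since the maps to $X_0$ are finite. By the Lefschetz theorem \cite[Section 3.1]{laz}, the inclusion of a smooth ample divisor in a projective manifold of dimension at least $3$ is an isomorphism on $\pi_1$ and is onto on $\pi_2$. Hence $\pi_1(X_i)\cong\pi_1(D)\cong\pi_1(X_{i-1})$, and $\pi_2(X_i)\to\pi_2(X_{i-1})$ is onto. Condition (c) follows by induction on $i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{besse} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{bs} R. L. Bryant and S. M. Salamon, \emph{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. 58 (1989), 829--850.

\bibitem{cmt} G. Carron, I. Mondello and D. Tewodrose, \emph{Kato meets Bakry--\'Emery}, arXiv preprint, 2023.

\bibitem{cn} T. H. Colding and A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. 23 (2013), 134--148.

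\bibitem{gpp} G. W. Gibbons, D. N. Page and C. N. Pope, \emph{Einstein metrics on $S^3$, $\R^3$ and $\R^4$ bundles}, Comm. Math. Phys. 127 (1990), 529--553.

\bibitem{hs} B.-X. Han and K.-T. Sturm, \emph{Curvature-dimension conditions under time change}, Ann. Mat. Pura Appl. 201 (2022), 801--822.

\bibitem{hnw} E. Hupp, A. Naber and K.-H. Wang, \emph{Lower Ricci curvature and nonexistence of manifold structure}, Geom. Topol. 29 (2025), 443--477.

\bibitem{laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{li} W.-Q. Li, \emph{Positive Bakry--\'Emery Ricci curvature on homotopy spheres}, arXiv:2608.24394.

\bibitem{lott} J. Lott, \emph{Some geometric properties of the Bakry--\'Emery--Ricci tensor}, Comment. Math. Helv. 78 (2003), 865--883.

\bibitem{nash} J. C. Nash, \emph{Positive Ricci curvature on fibre bundles}, J. Differential Geom. 14 (1979), 241--254.

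\bibitem{reiser} P. Reiser, \emph{Generalized surgery on Riemannian manifolds of positive Ricci curvature}, Trans. Amer. Math. Soc. 376 (2023), 3397--3418.

\bibitem{rt} P. Reiser and F. Tripaldi, \emph{Surgery and positive Bakry--\'Emery Ricci curvature}, arXiv preprint, 2024.

\bibitem{shayang} J.-P. Sha and D. Yang, \emph{Positive Ricci curvature on the connected sums of $S^n\times S^m$}, J. Differential Geom. 33 (1991), 127--137.

\bibitem{stolz} S. Stolz, \emph{A conjecture concerning positive Ricci curvature and the Witten genus}, Math. Ann. 304 (1996), 785--800.

\bibitem{sturm} K.-T. Sturm, \emph{Distribution-valued Ricci bounds for metric measure spaces, singular time changes, and gradient estimates for Neumann heat flows}, Geom. Funct. Anal. 30 (2020), 1648--1711.

\bibitem{wall} C. T. C. Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) 3 (1971), 597--604.

\bibitem{whitney} H. Whitney, \emph{The self-intersections of a smooth $n$-manifold in $2n$-space}, Ann. of Math. 45 (1944), 220--246.

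\bibitem{wraith} D. Wraith, \emph{Surgery on Ricci positive manifolds}, J. Reine Angew. Math. 501 (1998), 99--113.

\bibitem{yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\bibitem{zhou} S. Zhou, \emph{Examples of Ricci limit spaces with infinite holes}, arXiv preprint, 2024.

\end{thebibliography}

\end{document}
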